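\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pt}{\par\medskip\noindent\refstepcounter{subsection}{\bf\thesubsection.} }
\newcommand{\Pf}{\par\medskip{\bf Proof.} }
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\VV}{\mathbb V}

\begin{document}

\title[Uniqueness of weak Landau--Ginzburg models]
{On uniqueness of weak Landau--Ginzburg models for Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the weak Landau--Ginzburg models of maximal degree for all smooth
Fano threefolds of Picard rank one, up to volume preserving birational changes
of variables. There is exactly one model for $13$ families, including genus
$12$, and there are exactly two for the other $4$, including genera $9$ and
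$10$. It follows that the toric Landau--Ginzburg model is always unique. We also
prove that every smooth Fano threefold has only finitely many weak
Landau--Ginzburg models, up to the same equivalence.
\end{abstract}

\maketitle

Mirror Symmetry attaches to a Fano variety $X$ a pencil of Calabi--Yau
varieties, its Landau--Ginzburg model. The most elementary form of this
correspondence is numerical. Gromov--Witten invariants of $X$ give a series
$I_X(t)$, the fundamental term of the regularized $I$-series. A Laurent
polynomial $f$ gives the series $\Phi_f(t)$ whose $m$-th coefficient is the
constant term of $f^m$.

\medskip

{\bf Definition} (\cite{Prz08}). Let $X$ be a smooth Fano threefold. A Laurent
polynomial $f$ in three variables is a \emph{very weak Landau--Ginzburg model}
for $X$ if $\Phi_f=I_X$. It is a \emph{weak Landau--Ginzburg model} if, in
addition, its general fiber is birational to a $K3$ surface.

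\medskip

The main theorem of~\cite{Prz08} says that
\begin{gather*}
f_{16}=\frac{(1+x+y+z)(1+x)(1+y)(1+z)}{xyz},\\
f_{18}=\frac{(x+y+z)(x+y+z+xy+xz+yz+xyz)}{xyz},\\
f_{22}=\frac{(1+z)(1+x+y)(xy+z)}{xyz}+\frac{xy}{z}+z+3
\end{gather*}
are weak Landau--Ginzburg models for the threefolds $V_{16}$, $V_{18}$,
$V_{22}$. Existence has since been settled for all smooth Fano threefolds
(\cite{Prz13}, \cite{ILP13}, \cite{CCGK16}, \cite{Prz18}) and for many varieties
of higher dimension (see, for instance, \cite{PS26}).

Much less is known about the set of \emph{all} models of a given variety.
Przyjalkowski suggested in~\cite{Prz13} that all toric Landau--Ginzburg models
of a Fano variety of Picard rank one should have the same compactification up to
flops. For threefolds, uniqueness is known under two kinds of extra assumptions.
Minkowski polynomials mirror to the same threefold are related by
mutations~\cite{ACGK12}. Also, in Picard rank one the compactified model is
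unique if one requires its fibers to be Dolgachev--Nikulin dual to the
anticanonical sections of $X$ (see~\cite[\S3]{Prz26}, and \cite{DHNT20} for
families of such $K3$ surfaces).

In this paper we assume nothing about the coefficients of $f$ or the Picard
lattice of its fibers. We use only the \emph{degree} of $f$, the normalized
volume of the dual of its Newton polytope. For $X$ of Picard rank one we show
that this degree is at most $(-K_X)^3$. Equality holds for the models that come
from toric degenerations of $X$ and for the models with non-negative
coefficients whose exponents generate the lattice. Theorem~\ref{main} lists all
weak Landau--Ginzburg models for which equality holds. Up to a change of
variables, $f_{22}$ is the only one for $V_{22}$, while $V_{16}$ and $V_{18}$
have exactly one more model each. The additional models violate
Dolgachev--Nikulin duality and have no Calabi--Yau compactification. This proves
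the expected uniqueness of toric models for all $17$ families
(Corollary~\ref{toric}). With no assumption on the degree or the Picard rank we
prove finiteness (Theorem~\ref{finite}).

The idea is that the series and the degree together determine the transcendental
lattice of the fibers up to finite index. Once this lattice is known, the
Torelli theorem determines the pencil up to a twist. We exclude the twists using
the fact that both pencils live on tori.

\section{Definitions and conventions}

The ground field is $\CC$. Put $\TT=(\CC^*)^n$ and
$\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$, and let
$S\subset\TT$ be the compact torus. A Laurent polynomial $f$ with Newton
polytope $\Delta$ is \emph{convenient} if $0$ is an interior point of $\Delta$.
Its \emph{degree} is then
$$
\deg f=n!\,\mathrm{vol}\,\Delta^\vee,\qquad
\Delta^\vee=\{v\mid \langle m,v\rangle\ge-1\text{ for all }m\in\Delta\}.
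$$
We call $f$ \emph{positive} if its non-constant terms have non-negative real
coefficients and their exponents generate $\ZZ^n$.

Laurent polynomials $f$ and $g$ are \emph{equivalent} if $g=f\circ\phi$ for a
birational automorphism $\phi$ of $\TT$ with $\phi^*\Omega=\pm\Omega$. Examples
of such $\phi$ are monomial automorphisms, rescalings, and the mutations
$(x,y,z)\mapsto(x,y,zh(x,y))$.

A \emph{Calabi--Yau compactification} of $f$ is a smooth variety $Y\supset\TT$
with $K_Y\sim0$ on which $f$ extends to a projective morphism $Y\to\CC$. A weak
Landau--Ginzburg model for $X$ is \emph{toric} if it has a Calabi--Yau
compactification and $\Delta$ is the fan polytope of a toric Fano variety which
is a $\QQ$-Gorenstein degeneration of $X$. The last condition implies
$\deg f=(-K_X)^3$.

By a \emph{divisor} of a function field we mean a prime divisor on some normal
model. We use two standard facts. First, the polar divisors of $\Omega$ are
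exactly the toric divisors. Second, in a finite extension of function fields, a
top degree form has a pole along a divisor if and only if it has a pole along
the divisor below it, since $1+\mathrm{ord}$ is multiplied by the ramification
index.

We identify homology and cohomology by Poincar\'e duality, ignore torsion, and
write $\langle\ ,\ \rangle$ for the intersection form. The hyperbolic plane is
denoted by $U$. For $K3$ surfaces we refer to~\cite{Hu16}.

\section{Periods of Laurent polynomials}

\pt\label{setup}
Let $f$ be convenient and $n\ge2$. Take a smooth projective toric variety whose
fan refines the normal fan of $\Delta$. In the toric coordinates
$u_1,\dots,u_n$ at a fixed point $p$ we have $f=u^{-a}\cdot(\text{unit})$, where
$u^{-a}$ corresponds to a vertex of $\Delta$ and all $a_i$ are positive. The
cone of $p$ meets $\Delta^\vee$ in a simplex of volume $1/(n!\,a_1\cdots a_n)$.
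Hence
\begin{equation}\label{vol}
\deg f=\sum_p\frac1{a_1\cdots a_n}.
\end{equation}

Blowing up the boundary away from the fixed points, we get a smooth projective
variety $Z=Z_f$ with simple normal crossing boundary and a morphism
$f\colon Z\to\PP^1$. Denote its fibers by $F_w$, and let $\BB\subset\CC$ be a
Zariski open set over which $f$ is smooth. We shrink $\BB$ whenever necessary.
The poles of $\Omega$ on $Z$ are the strict transforms of the toric divisors,
and they lie in $F_\infty$. So the equation
$\Omega=(2\pi i)^{n-1}df\wedge\omega$ defines a holomorphic form $\omega_w$ on
$F_w$ for $w\in\BB$.

Let $\VV_f$ be the smallest local subsystem of $R^{n-1}f_*\CC$ over $\BB$ whose
fibers contain the classes $\omega_w$. Let $N$ be the logarithm of the unipotent
part of the monodromy at infinity.

Part (2) of the next proposition is well known, cf.~\cite{Prz08}. The idea of
reading a degree from the monodromy appears in~\cite{vEvS06}.

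\pt\label{period}{\bf Proposition.} {\it
\begin{enumerate}
\item The local system $\VV_f$ is irreducible.
\item For $|w|\gg0$ there is an integral class $\gamma$ on $F_w$, invariant
under the monodromy at infinity, with
$\langle\gamma,\omega_w\rangle=w^{-1}\Phi_f(1/w)$.
\item This class can be chosen so that
$N^{n-1}(w\omega_w)\to\varepsilon\deg f\cdot\gamma$ as $w\to\infty$, where
$\varepsilon=\pm1$ depends only on $n$.
\end{enumerate}
In particular, $\gamma\in\VV_f$, its monodromy orbit spans $\VV_f$, and the
intersection form on $\VV_f$ is non-degenerate.}

\Pf (1) By~\cite[1.13]{De87}, the local system $R^{n-1}f_*\CC$ is an orthogonal
sum of complex variations of Hodge structure with irreducible monodromy. Let
$\omega'$ be the component of $\omega$ in one summand. It is a holomorphic
family of holomorphic forms, and $\|\omega'_w\|\le\|\omega_w\|$ for the
$L^2$-norm. So $\Omega'=(2\pi i)^{n-1}df\wedge\omega'$ satisfies
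$$
\int|\Omega'|^2(1+|f|)^{-\epsilon}\le\int|\Omega|^2(1+|f|)^{-\epsilon}<\infty
\quad\text{for all }\epsilon>0.
$$
Thus $\Omega'$ extends to $Z$ with at most simple poles along $F_\infty$. The
logarithmic $n$-forms on a normal crossing compactification of $\TT$ are the
constant multiples of $\Omega$. Hence $\omega'$ is a constant multiple of
$\omega$, and $\omega$ lies in a single summand.

(2) For a fixed point $p$ consider the chain $C_p=\{|u_1|=\dots=|u_n|\le1\}$
with boundary $S$. If $F_w\cap S=\emptyset$, the class $\gamma_p=C_p\cdot F_w$
is defined. The form $\Omega/(w-f)$ is holomorphic on $Z\setminus F_w$, where
$S$ is homologous to the tube over $\gamma_p$. With a suitable sign convention,
the residue formula gives
$$
\langle\gamma_p,\omega_w\rangle=\frac1{(2\pi i)^n}\int_S\frac{\Omega}{w-f}
=w^{-1}\Phi_f(1/w).
$$

Let $I$ be the image of $H^{n-1}(Z,\QQ)$ in $H^{n-1}(F_w,\QQ)$. Since
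$C_p-C_{p'}$ is a cycle, we have $\gamma_p-\gamma_{p'}\in I$. For large $w$ each
$\gamma_p$ lies in a small ball around $p$, so it is orthogonal to $I$. By
Deligne's invariant cycle and semisimplicity theorems, the intersection form on
$I$ is non-degenerate. Therefore $\gamma=\gamma_p$ does not depend on $p$.

(3) Make a base change $1/w=s^e$ and take a toroidal semistable
reduction~\cite{KKMS73}. Each $n$-fold point $q$ of its central fiber has a
vanishing torus $\tau_q$ of dimension $n-1$. The weight spectral
sequence~\cite{St76} gives the Picard--Lefschetz type formula
\begin{equation}\label{PL}
(eN)^{n-1}\alpha=\varepsilon\sum_q\langle\tau_q,\alpha\rangle\,\tau_q .
\end{equation}
Each $q$ lies over an $n$-fold point of $F_\infty$. If this is not a fixed
point, then $\Omega$ has no pole along one of the branches through it, and
$\langle\tau_q,w\omega_w\rangle\to0$.

Let $p$ be a fixed point and put $\nu=\gcd(a_1,\dots,a_n)$. After absorbing the
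unit into a coordinate, $\gamma_p$ is the cycle
$\{|u_1|=\dots=|u_n|,\ u^a=1/w\}$. It consists of $\nu$ tori, and the integral
of $w\omega_w$ over each of them tends to $1/\nu$. These tori correspond to the
$\nu$ branches of the normalization of $s^e=u^a$. The points $q$ on one branch
correspond to the simplices of a unimodular triangulation of
$\{v\in\RR^n_{\ge0}\mid\sum a_iv_i=e\}$. There are $e^{n-1}\nu/(a_1\cdots a_n)$
of them, and for each of them $\tau_q$ is the torus of this branch. So for
$\alpha=w\omega_w$ the contribution of $p$ to the sum in~\eqref{PL} tends to
$e^{n-1}\gamma/(a_1\cdots a_n)$. Now apply~\eqref{vol}.

The last assertions follow from (1), (3), and
$\langle\gamma,\omega_w\rangle\ne0$. \qed

\medskip

Note that $\omega$ and $N$ determine $\deg f\cdot\gamma$, and hence both
$\deg f$ and $\Phi_f$. Also, $f$ is convenient if and only if it has a pole
along every polar divisor of $\Omega$. Thus \emph{a Laurent polynomial
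equivalent to $f$ is convenient and has the same degree and the same series.}

\pt\label{compare}{\bf Corollary.} {\it Let $g$ be a Laurent polynomial in $n$
variables with $\Phi_g=\Phi_f$. Then $g$ is convenient. Put
$\lambda=\deg f/\deg g$. There is an isomorphism $j\colon\VV_f\to\VV_g$ with
$$
j\gamma_f=\gamma_g,\qquad j\omega_f=\lambda\omega_g,\qquad
\langle j\alpha,j\beta\rangle=\lambda\langle\alpha,\beta\rangle .
$$}

\Pf By irreducibility, $\alpha\mapsto\langle\alpha,\omega_f\rangle$ identifies
$\VV_f$ with the local system spanned by the branches of $w^{-1}\Phi_f(1/w)$. On
this system $N^{n-1}\ne0$. Suppose that $g$ is not convenient. Then either
$\Phi_g=1$, or $\Phi_g$ is the series of the part of $g$ supported on the
smallest face containing $0$. This part is a constant or a convenient polynomial
in fewer than $n$ variables. The monodromy theorem then gives $N^{n-1}=0$, a
contradiction.

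So $\VV_g$ is identified with the same local system. This gives $j$ with
$j\gamma_f=\gamma_g$ and
$\langle j\alpha,\omega_g\rangle=\langle\alpha,\omega_f\rangle$. By Schur's
lemma $j$ multiplies the intersection form by a constant $\lambda$, and so
$j\omega_f=\lambda\omega_g$. Proposition~\ref{period}(3) gives
$\deg f=\lambda\deg g$. \qed

\medskip

The next proof uses the positive critical point of $f$, as in~\cite{GI19}.

\pt\label{positive}{\bf Proposition.} {\it If $f$ is positive, then there is a
monodromy transformation $\mu$ such that $\delta=\mu\gamma-\gamma$ satisfies
$\langle\gamma,\delta\rangle=\pm1$. Consequently, $\deg f/\deg g$ is an integer
for every $g$ with $\Phi_g=\Phi_f$.}

\Pf Adding a constant, we may assume that all coefficients of $f$ are
non-negative. In logarithmic coordinates on $\RR^n_{>0}$ the function $f$ is
proper and has positive definite Hessian. After a rescaling, its minimum $c$ is
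attained at $x_0=(1,\dots,1)$, a non-degenerate critical point. On $S$ we have
$|f|\le c$, and $f=c$ only at $x_0$, because the exponents generate $\ZZ^n$.

Transport $\gamma$ inside the region $|w|>c$ to a real value $w$ close to $c$.
It is still equal to $C_p\cdot F_w$. The vanishing cycle at $x_0$ is
$\delta_0=F_w\cap\RR^n_{>0}$. It bounds a ball in $\RR^n_{>0}$ which meets
$S=\partial C_p$ transversally at one point. Hence
$\langle\gamma,\delta_0\rangle=\pm1$.

Let $\mu$ be the monodromy around $c$, let $B$ be a Milnor ball at $x_0$, and
let $W\subset Z$ be the preimage of a small disc around $c$. The operator
$\mu-1$ factors through the vanishing cohomology
$$
H^n(W,F_w)=H^n(W\cap B,F_w\cap B)\oplus H^n(W\setminus B,F_w\setminus B).
$$
As $S\cap W\subset B$, the chain $C_p$ defines a cohomology class on
$W\setminus B$ which extends the restriction of $\gamma$. So the image of
$\gamma$ in the second summand is zero, and the Picard--Lefschetz formula gives
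$\mu\gamma-\gamma=\pm\delta_0$. Finally,
$\lambda=\pm\langle\gamma_g,\mu\gamma_g-\gamma_g\rangle\in\ZZ$ by
Corollary~\ref{compare}. \qed

\pt
From now on $n=3$. Suppose that the general fiber of $f$ is birational to a $K3$
surface. The minimal model of the generic fiber is a $K3$ surface $F$ over
$\Bbbk=\CC(w)$. Let $T_f$ be the lattice of integral classes in $\VV_f$, and let
$P_f$ be its orthogonal complement in the cohomology of the $K3$ surface. The
classes in $P_f$ are algebraic and $\VV_f$ is irreducible. So $T_f$ and $P_f$
are the transcendental lattice and the Picard lattice of a very general fiber.

Call $c\in\CC$ \emph{ordinary} if all branches of $w^{-1}\Phi_f(1/w)$ are
bounded near $c$. This property depends only on $\Phi_f$.

\pt\label{duval}{\bf Lemma.} {\it Let $c$ be ordinary and let $H$ be an ample
class on $F$. Then $F$, polarized by a multiple of $H$, extends over the local
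ring of $c$ to a polarized family whose special fiber is a $K3$ surface with at
most Du Val singularities. This fiber is the only polar divisor of
$\Omega/(f-c)$ over $c$.}

\Pf The periods of $\omega_w$ are bounded, so $\|\omega_w\|$ is bounded. Since
$f-c$ is not a monomial, it vanishes on some prime divisor $E\subset\TT$, say
with multiplicity $m$. Integrating near a general point of $E$, we get
$\|\omega_w\|^2\ge\mathrm{const}\cdot|w-c|^{2/m-2}$. Thus $m=1$, and
$\|\omega_w\|$ is also bounded away from zero.

After a base change $s^e=w-c$ there is a Kulikov model. The squared norm of a
generator of its relative canonical sheaf grows like $1$, $|\log|s||$, or
$|\log|s||^2$ for types I, II, or III respectively. So the type is I and
$\omega$ is a generator. By~\cite{SB83} the polarized surface extends to a
polarized family $\mathcal Y$ whose special fiber $Y_0$ is a Du Val $K3$
surface. Such an extension is unique by the Matsusaka--Mumford theorem, so the
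Galois group of the base change acts on it.

By inversion of adjunction the pair $(\mathcal Y,Y_0)$ is purely log terminal.
So $Y_0$ is the only polar divisor of $\frac{ds}s\wedge\omega$ over $s=0$. This
form is proportional to $\Omega/(f-c)$, so $Y_0$ lies over $E$, and $E$ is the
only polar divisor downstairs. Since $m=1$, the cover is totally ramified along
$Y_0$. Hence the Galois group acts trivially on $Y_0$, and the quotient of
$\mathcal Y$ is the required family. \qed

\section{Main theorem}

\pt\label{known}
Let $X$ be a smooth Fano threefold with Picard group $\ZZ$ and index $r$. Write
$(-K_X)^3=2dr^2$. The $17$ families are given by $d\in\{1,\dots,9,11\}$ for
$r=1$, by $d\in\{1,\dots,5\}$ for $r=2$, and by $(r,d)=(3,3),(4,2)$. We write
$V_{2d}$ if $r=1$ and $B_d$ if $r=2$. Note that $d$ is square free except for
$V_8$, $V_{16}$, $V_{18}$, and $B_4$.

Let $f_X$ be the weak Landau--Ginzburg model from~\cite[Table 1]{Prz13}. For
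$V_{16},V_{18},V_{22}$ it is $f_{16},f_{18},f_{22}$. Conventions for $I_X$
differ by a shift $f\mapsto f+\mathrm{const}$, and we normalize by
$I_X=\Phi_{f_X}$. We need the following known facts.

\begin{itemize}
\item[(a)] The polynomial $f_X$ is positive, and there is $\theta\in\TT$ of
order $r$ with $f_X(\theta x)=e^{2\pi i/r}f_X(x)$. Both are visible from the
table. Also $\deg f_X=(-K_X)^3$, see~\cite[Theorem 3.1]{ILP13}.
\item[(b)] The Picard lattice $P_{f_X}$ is
$U\oplus E_8(-1)^2\oplus\langle-2d\rangle$ and consists of classes restricted
from the total space (\cite[Theorem 5.25]{Prz18}, \cite[\S1.2]{DHKOP}). So the
monodromy on it is trivial, and $T_{f_X}\cong U\oplus\langle2d\rangle$.
\item[(c)] The series $I_X$ satisfies an equation of type $D3$. By the list of
these equations in~\cite{Go07}, the exponents at every finite singular value of
$w=1/t$, with at most one exception, are $0,\frac12,1$ (cf.~\cite{Prz26}). So
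there is $c_0\in\CC$ such that all $c\neq c_0$ are ordinary.
\end{itemize}

Put $\ell=1+x+y$ and $\rho=e^{2\pi i/3}$. For $X=V_8,V_{16},V_{18},B_4$ let
$g_X$ be, respectively,
\begin{align*}
g_8&=\frac{\ell^2}{y}\left(4+\ell z+\frac{\ell}{xz}\right),\\
g_{16}&=\frac{(1+z)^2}{z}\left(x+\frac1x+y+\frac1y\right)+4+4z,\\
g_{18}&=\frac{(1+z)^2}{z}\left(x+y+\frac1{xy}\right)+3-3\rho z-\frac{3\rho^2}{z},\\
g_{32}&=z+\frac{4\ell^2}{z}+\frac{\ell^6}{xyz^3}.
\end{align*}

\pt\label{main}{\bf Theorem.} {\it Let $X$ be a smooth Fano threefold with
Picard group $\ZZ$.
\begin{enumerate}
\item For every very weak Landau--Ginzburg model $g$ for $X$, the ratio
$(-K_X)^3/\deg g$ is a positive integer. It equals $1$ if $g$ is positive.
\item If $X$ is not $V_8$, $V_{16}$, $V_{18}$, or $B_4$, then its weak
Landau--Ginzburg models of degree $(-K_X)^3$ are exactly the Laurent polynomials
equivalent to $f_X$.
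\item If $X$ is $V_8$, $V_{16}$, $V_{18}$, or $B_4$, then these models form
exactly two equivalence classes, those of $f_X$ and $g_X$. No polynomial in the
class of $g_X$ has a Calabi--Yau compactification.
\end{enumerate}}

\pt\label{toric}{\bf Corollary.} {\it Every toric Landau--Ginzburg model for $X$
is equivalent to $f_X$. The Calabi--Yau compactifications of any two such models
differ by flops.}

\Pf The first assertion follows from Theorem~\ref{main}. Two compactifications
are then birational relative minimal models over $\CC$, so they are connected by
flops~\cite{Ko89}. \qed

\medskip

Part (1) of the theorem follows from~\ref{known}(a) and
Proposition~\ref{positive}, applied to $f_X$ and, if $g$ is positive, also to
$g$. The rest of the section proves (2) and (3). Call a weak Landau--Ginzburg
model of degree $(-K_X)^3$ \emph{maximal}. By the observation after
Proposition~\ref{period}, maximality is preserved by equivalence.

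\pt\label{lattice}{\bf Lemma.} {\it If $g$ is maximal, then $j$ embeds $T_{f_X}$
isometrically into $T_g$. The index $k=k(g)$ of the image satisfies $k^2\mid d$
and determines $T_g$ as an overlattice of $T_{f_X}$.}

\Pf Let $L\subset T_{f_X}$ be generated by the monodromy orbit of $\gamma$. We
claim that $L=T_{f_X}$. The operator $N$ is a single Jordan block on the rank
$3$ system $\VV_{f_X}$. The class $\gamma$ spans the image of $N^2$, so it is
isotropic. Together with the class $\delta\in L$ from
Proposition~\ref{positive} it spans a copy of $U$. Thus
$T_{f_X}=U\oplus\ZZ h$ with $\langle h,h\rangle=2d$.

Let $R$ be the isometry of $T_{f_X}$ given by the translation by $\theta$,
followed by parallel transport from $e^{2\pi i/r}w$ back to $w$ along an arc of
a large circle. It fixes $\gamma$ and normalizes the monodromy group, so
$RL=L$. Its $r$-th power is the monodromy at infinity or its inverse. As $R$
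commutes with $N$ and fixes $\gamma$, it is unipotent, and $\log R=\pm N/r$.

Write $R\delta=\delta+bh+b'\gamma$. Then $N\delta\equiv\pm rbh$ modulo $\gamma$.
The operator $N^2$ is symmetric of rank one, so Proposition~\ref{period} gives
$N^2\alpha=\pm\deg f_X\,\langle\gamma,\alpha\rangle\gamma$. Hence
$$
2dr^2b^2=\langle N\delta,N\delta\rangle
=|\langle N^2\delta,\delta\rangle|=\deg f_X=2dr^2 .
$$
So $b=\pm1$ and $h\in L$, which proves the claim.

Since $\lambda=1$, the map $j$ is an isometry. Since $\gamma_g$ is integral,
$jL\subset T_g$. An overlattice of $U\oplus\ZZ h$ of index $k$ is
$U\oplus\ZZ\frac hk$, and it is even only if $k^2\mid d$. \qed

\medskip

Thus $k=1$ for $13$ families. The only other possibilities are $k=2$ for $V_8$,
$V_{16}$, $B_4$ and $k=3$ for $V_{18}$.

\pt\label{unique}{\bf Proposition.} {\it Let $f$ and $g$ be maximal models for
$X$ with $k(f)=k(g)$. If the monodromy on $P_f$ is trivial, then $f$ and $g$ are
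equivalent.}

\Pf Let $F$ and $G$ be the corresponding $K3$ surfaces over $\Bbbk$. It suffices
to find a $\Bbbk$-isomorphism $\phi\colon G\to F$ with
$\phi^*\omega_f=\pm\omega_g$.

\emph{Step 1: an isomorphism over a finite extension.} By Lemma~\ref{lattice}
there is an isometry $T_f\to T_g$ taking $\omega_f$ to $\omega_g$. At a very
general $w$ it extends to the whole second cohomology
by~\cite[Theorem 1.14.4]{Ni79}. Correcting it by a sign and by reflections and
applying the Torelli theorem, we get an isomorphism of the fibers which matches
the two forms up to sign. The scheme of such isomorphisms has countably many
components, so one of them dominates $\BB$. Hence $\phi$ exists over a finite
Galois extension $\Bbbk'$ of $\Bbbk$.

For $\tau\in\mathrm{Gal}(\Bbbk'/\Bbbk)$ the automorphism
$\sigma_\tau=\phi\circ({}^\tau\phi)^{-1}$ of $F_{\Bbbk'}$ preserves $\omega_f$.
Such an automorphism is determined by its action on $P_f$. The Galois action on
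$P_f$ is trivial, so $\sigma_\tau$ is defined over $\Bbbk$. Therefore
$\tau\mapsto\sigma_\tau$ is a homomorphism. Replacing $\Bbbk'$ by the fixed
field of the kernel, we make it injective. We have to prove that
$\Bbbk'=\Bbbk$.

\emph{Step 2: ordinary points.} Let $c$ be ordinary. Take an ample class on $G$.
Its image under $\phi$ is Galois invariant, so a multiple of it is defined on
$F$. Apply Lemma~\ref{duval} to these two polarized surfaces. Over a place of
$\Bbbk'$ above $c$, the map $\phi$ extends to an isomorphism of the two
families. If $\tau$ is in the inertia group, then $\phi$ and ${}^\tau\phi$ agree
on the special fiber. So $\sigma_\tau$ has finite order and acts trivially on
the base and on the special fiber. Hence $\sigma_\tau=1$ and $\tau=1$.

By~\ref{known}(c), the extension is unramified outside $c_0$ and $\infty$.
Therefore $\Bbbk'=\CC(s)$ with $s^e=w-c_0$. It remains to show that $e=1$.

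\emph{Step 3: the vertices of both Newton polytopes are primitive.} We use the
notation of the proof of Proposition~\ref{period}. By~\eqref{PL} the classes
$\tau_q$ span the image of $N^2$. This image is a line, since $h^{2,0}=1$. The
$\nu$ components of $\gamma_p$ have the same non-zero limit period, so they are
homologous, and $\gamma$ is divisible by $\nu$. But both $T_f$ and $T_g$ contain
a class $\delta$ with $\langle\gamma,\delta\rangle=\pm1$. So $\nu=1$.

\emph{Step 4: a fixed point at infinity.} Identify the function fields of
$F_{\Bbbk'}$ and $G_{\Bbbk'}$ by $\phi$. The resulting field $\mathcal K$ is a
cyclic extension of degree $e$ of both $\CC(Z_f)$ and $\CC(Z_g)$. The two forms
$\Omega$ agree on it up to sign. Let $\tau_f$ and $\tau_g$ be the generators of
the two Galois groups that multiply $s$ by $e^{2\pi i/e}$. Then
$\sigma=\tau_g\tau_f^{-1}$ generates the group of the $\sigma_\tau$. It has
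order $e$ and commutes with $\tau_f$ and $\tau_g$.

Choose a smooth projective equivariant model $W$ of $\mathcal K$ dominating
$Z_f$ and $Z_g$, such that the preimages of both boundaries lie in an invariant
simple normal crossing divisor. Take a monomial valuation of $\CC(Z_f)$ with
weights linearly independent over $\QQ$, extend it to $\mathcal K$, and let $q$
be its center on $W$. Up to units, the coordinates $x_1,x_2,x_3$ are monomials
in the equations of the components through $q$. So $q$ is a triple point, and in
suitable local analytic coordinates $x_i=u^{b_i}$ with $\det b\ne0$. This
monomial map is $|\det b|$-to-one. Hence
$$
\Omega=\det b\cdot\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}\wedge\frac{du_3}{u_3},
\qquad 0<|\det b|\le e .
$$

Let $v$ be the exceptional divisor of any weighted blow-up of $q$. It is a polar
divisor of $\Omega$. So the divisor of $\CC(Z_g)$ below it is toric. Its center
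on $Z_g$ is a point, and hence a fixed point. There we have
$g-c_0=x^m\cdot(\text{unit})$, where $m$ is primitive by Step 3. In the
completion of $\CC(Z_g)$ along this toric divisor, the unit is an $e$-th power
and $x^m$ is not a proper power. So $s^e-(g-c_0)$ remains irreducible, and $v$
is the only divisor above the toric one. Hence $\tau_g$ fixes $v$. In the same
way $\tau_f$ fixes $v$.

As the weights were arbitrary, $\sigma$ fixes $q$ and each of the three
components through $q$. We may therefore change the $u_i$ by units so that
$\sigma$ acts diagonally and $1/s=u^a$ with all $a_i>0$.

\emph{Step 5: a divisibility argument.} For $|s|\gg0$ consider the cycle
$$
\gamma'=\{|u_1|=|u_2|=|u_3|,\ u^a=1/s\}
$$
in the fiber $W_s$. The group $\langle\sigma\rangle\cong\ZZ/e$ acts on $\gamma'$
freely and preserves its orientation. The integral of $w\omega_w$ over $\gamma'$
tends to $\pm\det b/e$. The class $\gamma'$ is invariant under the monodromy
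around $s=\infty$. So its orthogonal projection to $\VV_f$ is killed by $N$, and
hence equals $\pm(\det b/e)\gamma$. Thus
$$
0<|\langle\delta,\gamma'\rangle|=|\det b|/e\le1 .
$$

On the other hand, $\sigma$ preserves $\omega$, so it fixes $\delta\in T_f$. We
have $H^1(W_s,\ZZ)=0$ and $H^3(\ZZ/e,\ZZ)=0$. The spectral sequence of
equivariant cohomology then shows that $\delta$ lifts to
$H^2_{\ZZ/e}(W_s,\ZZ)$. So the restriction of $\delta$ to $\gamma'$ comes from
$\gamma'/\langle\sigma\rangle$, and $e$ divides $\langle\delta,\gamma'\rangle$.
Hence $e=1$. \qed

\medskip

Applied to $f=f_X$, this proves Theorem~\ref{main}(2). To prove (3), it remains
to check that $g_X$ is maximal, that $k(g_X)>1$, that the monodromy on $P_{g_X}$
is trivial, and that there is no Calabi--Yau compactification in its class.

\pt{\bf Degrees and series.} The Newton polytopes of $g_{16}$ and $g_{18}$ are
products of $[-1,1]$ and polygons of degrees $8$ and $9$. So their degrees are
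$16$ and $18$. The dual polytopes for $g_8$ and $g_{32}$ have the vertices
\begin{gather*}
(0,0,\pm1),\ (0,1,0),\ (2,0,-1),\ \tfrac13(-2,-2,1)\qquad\text{and}\\
(0,0,\tfrac13),\ (4,0,-1),\ (0,4,-1),\ (-1,-1,-1),
\end{gather*}
which gives the degrees $8$ and $32$.

The odd powers of $g_{32}$ have no constant term. By the multinomial theorem,
the constant terms of $g_8^m$ and $g_{32}^{2m}$ are both equal to
$$
\sum_i4^{m-2i}\frac{(2m+2i)!}{(m+i)!\,(m-2i)!\,i!^3}.
$$
This is the coefficient of $t^m$ on the left hand side of
$$
(1-16t)^{-1/2}\,{}_3F_2\Bigl(\tfrac16,\tfrac12,\tfrac56;1,1;
\frac{1728t^2}{(1-16t)^3}\Bigr)
={}_3F_2\bigl(\tfrac12,\tfrac12,\tfrac12;1,1;64t\bigr),
$$
a case of Bailey's cubic transformation~\cite{Ba28}. The right hand side is
$\sum\binom{2m}m^3t^m=I_{V_8}(t)$, and $I_{B_4}(t)=I_{V_8}(t^2)$. So $g_8$ and
$g_{32}$ have the required series.

For $g_{16}$ and $g_{18}$, let $E$ be $x+\frac1x+y+\frac1y$ or $x+y+\frac1{xy}$,
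and let $Q$ be $(1-4t)^2$ or $1-6t-27t^2$, respectively. The constant term in
$z$ of $(A-Bz-C/z)^{-1}$ is $(A^2-4BC)^{-1/2}$. For $(1-tg_X)^{-1}$ this gives
$(Q-4tE)^{-1/2}$. Taking the constant term in $x,y$ and using Clausen's formula,
we get $\Phi_{g_X}=\psi^2$, where
$$
\psi=Q^{-1/4}\,{}_2F_1\Bigl(\tfrac18,\tfrac38;1;\frac{256t^2}{Q^2}\Bigr)
\quad\text{or}\quad
\psi=Q^{-1/4}\,{}_2F_1\Bigl(\tfrac1{12},\tfrac5{12};1;\frac{1728t^3}{Q^3}\Bigr).
$$
Put $D=t\frac d{dt}$. The $D3$ operators of $V_{16}$ and $V_{18}$ are
(see~\cite{Prz08})
$$
D^3-t(2D+1)(\alpha D^2+\alpha D+\beta)+\kappa t^2(D+1)^3
$$
with $(\alpha,\beta,\kappa)=(12,4,16)$ and $(9,3,-27)$. This operator is the
symmetric square of
\begin{equation}\label{second}
D^2-t\bigl(2\alpha D^2+\alpha D+\tfrac\beta2\bigr)
+\kappa t^2\bigl(D+\tfrac12\bigr)^2 .
\end{equation}
In the two cases we have
\begin{align*}
Q^2-256t^2&=(1+4t)^2(1-24t+16t^2),\\
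Q^3-1728t^3&=(1+27t^2)^2(1-18t-27t^2).
\end{align*}
By the Riemann--Hurwitz formula, the arguments of ${}_2F_1$ are ramified only
over $0,1,\infty$. So the second order equation for $\psi$ has exponents $0,0$
at $t=0$, exponents $\frac12,\frac12$ at $t=\infty$, and exponents $0,\frac12$
at the roots of $1-2\alpha t+\kappa t^2$. At the roots of $Q$ and of the squared
factors it has exponents $0,1$ and no logarithms, so these points are
non-singular. Hence this equation has the form~\eqref{second}, possibly with
another value of the accessory parameter $\beta$. This parameter is twice the
coefficient of $t$ in $\psi$, that is, $4$ or $3$. Thus $\Phi_{g_X}=I_X$.

\pt\label{fibers}{\bf Fibers.} The surface $g_X=w$ is birational to the
following one.
$$
\begin{array}{lll}
g_8:&\xi+\eta+\dfrac w{\xi\eta}=wu-wu^2-4,&
(\xi,\eta,u)=\Bigl(\ell z,\dfrac\ell{xz},\dfrac1\ell\Bigr);\\[3mm]
g_{16}:&E(x,y)=\dfrac{u(w-4-4u)}{(1+u)^2},&u=z;\\[3mm]
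g_{18}:&E(x,y)=\dfrac{3\rho u^2+(w-3)u+3\rho^2}{(1+u)^2},&u=z;\\[3mm]
g_{32}:&\xi+\eta+\dfrac{w^2}{\xi\eta}=wu-u^2-4,&
(\xi,\eta,u)=\Bigl(\dfrac{wxz}{\ell^2},\dfrac{wyz}{\ell^2},\dfrac z\ell\Bigr).
\end{array}
$$
The left hand sides define rational elliptic surfaces from Beauville's
list~\cite{Be82}. For $g_{16}$ the singular fibers are $I_8$ over $\infty$,
$I_2$ over $0$, and $I_1$ over $\pm4$, and there are $4$ torsion sections. In
the other cases the function is $\xi+\eta+a/(\xi\eta)$. Its singular fibers are
$I_9$ over $\infty$ and $I_1$ over the cube roots of $27a$, and there are $3$
torsion sections.

For $w\neq0$ each right hand side is a function of $u$ of degree two with a
double pole. Its finite branch value is, in the order above,
\begin{equation}\label{branch}
\frac w4-4,\qquad\frac{(w-4)^2}{4w},\qquad\frac{w^2-6w-27}{4w},\qquad
\frac{w^2}4-4 .
\end{equation}
So for general $w$ our surface is a quadratic base change branched at one smooth
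fiber and at the fiber over $\infty$. It is an elliptic $K3$ surface. Its
reducible fibers are $I_{16},I_2,I_2$ for $g_{16}$, and $I_{18}$ otherwise. In
particular, $g_X$ is maximal.

The components of $I_8$ and $I_9$ are toric boundary curves, and the base points
of the pencils give sections defined over $\Bbbk$. The two fibers $I_2$ lie over
$u=0$ and $u=(w-4)/4$. So a section and all components of the reducible fibers
are defined over $\Bbbk$. They span a sublattice of rank $19$, and therefore the
monodromy on $P_{g_X}$ is trivial. Adding the torsion sections, we see that the
discriminant of $P_{g_X}$ divides $16\cdot2\cdot2/4^2=4$ for $g_{16}$ and
$18/3^2=2$ otherwise. This is less than $2d$, so $k(g_X)>1$.

By Lemma~\ref{lattice} and Proposition~\ref{unique}, the maximal models form
exactly two classes.

\pt{\bf Singularities.} In the four cases let $c$ be $-8$, $-4$, $\sqrt{-27}$,
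$\sqrt{-8}$, respectively. This is not a singular point of the equation for
$I_X$. So $c$ is ordinary, and the monodromy around $c$ is trivial on $T_{g_X}$,
as well as on $P_{g_X}$.

At $w=c$ the branch value~\eqref{branch} lies under a fiber $I_1$. So the
elliptic $K3$ surface acquires a node, away from the section and the reducible
fibers. The vanishing cycle $\zeta$ of this node is orthogonal to the sublattice
of rank $19$ above. Thus
$$
\zeta\in T_{g_X},\qquad\langle\zeta,\zeta\rangle=-2,\qquad
\langle\zeta,\omega_c\rangle=0 .
$$

Suppose that a polynomial equivalent to $g_X$ has a Calabi--Yau compactification
$Y$. The form $\Omega$ is regular on $Y$, and its divisor of zeros is principal,
so it is a sum of whole fibers. Every fiber meets $\TT$, so $\Omega$ has no
zeros. By Lemma~\ref{duval} the pair $(Y,Y_c)$ is purely log terminal, and $Y_c$
is a $K3$ surface with at most Du Val singularities.

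The Milnor lattice of a singular point of $Y_c$ is definite, so it embeds into
the cohomology of a nearby fiber. Since $Y$ is smooth, the monodromy has trace
$-1$ on this lattice~\cite{AC73}. But the monodromy is trivial, so $Y_c$ is
smooth. By Riemann--Roch one of the classes $\pm\zeta$ is effective on $Y_c$.
However, a relatively ample class lies in $P_{g_X}$ and is orthogonal to
$\zeta$. This contradiction completes the proof of Theorem~\ref{main}. \qed

\pt{\bf Remark.} The polynomials $f_{16}$ and $g_{16}$ are positive and have
integer coefficients, reflexive Newton polytopes, the same degree, and the same
series. Nevertheless they are not related by mutations. The polynomials $g_X$
also show that having $K3$ fibers, as required in~\cite{Prz08}, is strictly
weaker than having a Calabi--Yau compactification. The two conditions are
compared in~\cite[\S2]{Prz13}.

\section{Weak Landau--Ginzburg models of arbitrary degree}

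The condition on the degree in Theorem~\ref{main} is necessary. For example,
$(x^4+y^4+z^4+1)/xyz$ is a weak Landau--Ginzburg model for $\PP^3$ of degree
$4$. Very weak models even form infinitely many classes, since $f(x^m,y,z)$ has
the same series as $f$ and has degree $\deg f/m$. For weak models this cannot
happen.

\pt\label{finite}{\bf Theorem.} {\it The convenient Laurent polynomials in three
variables with a given constant terms series and with general fiber birational
to a $K3$ surface form finitely many equivalence classes. In particular, every
smooth Fano threefold has finitely many weak Landau--Ginzburg models up to
equivalence.}

\Pf Every smooth Fano threefold has a convenient model~\cite{Prz18}. So the
second assertion follows from the first one and Corollary~\ref{compare}.

Let $g$ run over the polynomials in question. Identify all $\VV_g$ with one
local system $\VV$ by Corollary~\ref{compare}. Let $\Sigma\subset\CC$ be a
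finite set outside which all branches of $w^{-1}\Phi_g(1/w)$ are holomorphic,
and put $\pi=\pi_1(\CC\setminus\Sigma)$.

Let $c\notin\Sigma$. Lemma~\ref{duval} gives a polarized family with a Du Val
fiber over $c$. So the monodromy around $c$ lies in the Weyl group of the root
system of vanishing cycles. It fixes $T_g$ pointwise, so it is a product of
reflections in roots orthogonal to $T_g$. Such a root would be an algebraic
$(-2)$-class on a general fiber, orthogonal to an ample class. This is
impossible, so the monodromy around $c$ is trivial. Thus $\pi$ acts on the whole
second cohomology of the $K3$ surfaces.

The image of $\pi$ in $O(P_g)$ is a finite subgroup of $GL_{19}(\ZZ)$, so its
order is bounded. As $\pi$ is finitely generated, there is a subgroup of finite
index, independent of $g$, which acts trivially on $P_g$. It then acts trivially
on $T_g^\vee/T_g\cong P_g^\vee/P_g$. It contains an element $\mu$ acting
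non-trivially on $\VV$, namely a power of the loop around infinity.

By irreducibility, the image of $\QQ[\pi]$ is the simple algebra
$\mathrm{End}\,\VV_\QQ$. So the two-sided ideal generated by $\mu-1$ in the
image of $\ZZ[\pi]$ contains a non-zero integer. This integer annihilates
$T_g^\vee/T_g$ for all $g$. Hence the discriminants of $T_g$ and $P_g$ are
bounded.

By the Jordan--Zassenhaus theorem, $\VV_\QQ$ contains finitely many
$\pi$-invariant lattices up to scaling. On each of them the form is determined
by its discriminant. So there are finitely many polarized variations $T_g$.
There are also finitely many lattices $P_g$, finitely many conjugacy classes of
homomorphisms with finite image from $\pi$ to the arithmetic group $O(P_g)$, and
finitely many ways to glue $T_g$ and $P_g$. So the second cohomology groups form
finitely many polarized variations of Hodge structure.

Suppose that $g$ and $g'$ give isomorphic variations. At a very general point
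there is a unique way to correct the isomorphism by a sign and an element of the
Weyl group so that it preserves the ample cones. By uniqueness, the corrected
isomorphism commutes with the monodromy. The Torelli theorem gives an
isomorphism of the two families over a Zariski open set. By Schur's lemma it
takes $\omega_g$ to a constant multiple of $\omega_{g'}$. So $g'=g\circ\phi$,
where $\phi$ is birational and multiplies $\Omega$ by a constant. The periods of
$\Omega$ on any dense Zariski open subset of $\TT$ form the group
$(2\pi i)^3\ZZ$. Hence this constant is $\pm1$. \qed

\medskip

Our arguments leave two questions open.

\pt{\bf Problem.} {\it Is every very weak Landau--Ginzburg model of degree
$(-K_X)^3$ a weak one?}

\pt{\bf Problem.} {\it Are any two polynomials in the same class from
Theorem~\ref{main} related by a sequence of mutations, monomial automorphisms,
and rescalings?}

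\end{document}
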